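# The Peres–Schlag theorem by minimizing a sum of fractional parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Schlag proved that if $n_{j+1}\ge(1+\varepsilon)n_j$, then some $\theta$ keeps every $n_j\theta$ at distance at least $c\,\varepsilon/|\log\varepsilon|$ from the integers. We give a half-page proof: take for $\theta$ any minimum point of an explicit weighted sum of fractional parts. The only estimate needed is the sum of a geometric series.

## 1. Introduction

Write $\{x\}\in[0,1)$ for the fractional part of $x$ and $\|x\|$ for the distance from $x$ to $\mathbb Z$. For a sequence $S=(n_j)_{j\ge1}$ of positive integers, let $G(S)$ be the graph on $\mathbb Z$ in which $a$ and $b$ are adjacent when $|a-b|\in S$. We prove the main theorem of Peres and Schlag [11, Theorem 1.1] with an explicit constant.

**Theorem 1.** *Let $0<\varepsilon<1/4$, and let $S=(n_j)$ be a sequence of positive integers with $n_{j+1}\ge(1+\varepsilon)n_j$. Put*
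$$\delta=\frac{\varepsilon}{40\ln(1/\varepsilon)}.$$
*Then there is $\theta\in(0,1)$ with $\|n_j\theta\|\ge\delta$ for all $j$. Consequently $\chi(G(S))\le\lceil1/\delta\rceil$.*

### Previous work

The problem is due to Erdős. As Rochev [13] notes, the existence of some $\delta(\varepsilon)>0$ already follows from work of Khintchine [5]. Bounds polynomial in $\varepsilon$ were found by Pollington [12], de Mathan [6], Katznelson [4], Akhunzhanov and Moshchevitin [1], and Dubickas [3], the last two papers reaching order $\varepsilon^2$. The order $\varepsilon/|\log\varepsilon|$ of Peres and Schlag is, to my knowledge, still the best known. I know of two kinds of proof.

- **The local lemma.** Peres and Schlag prove a one-sided Lovász local lemma, round the forbidden sets to unions of dyadic intervals, and estimate conditional probabilities. Variants are due to Moshchevitin [8], Rochev [13] and Mourad [9].
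- **A game on a tree.** The simplest earlier proof I know is that of Rosenfeld and Shen [14], based on a weight argument of Miller [7]. They find a strategy that maintains a weight invariant in a game on a tree. They then encode the problem in the tree of dyadic intervals, count the intervals forbidden at each level, and optimize the weight. Their proof also gives a computable $\theta$ when $S$ is computable, which is not part of Theorem 1 and is not claimed here.

Both kinds of proof discretize the problem and then obtain $\theta$ by an induction over scales.

### What is new

The proof below removes both steps. It uses no probability or measure, no dyadic intervals, no game and no nested construction. We write down one function and take $\theta$ to be a point where it is smallest. Each inequality $\|n_k\theta\|\ge\delta$ then follows, independently of the others, by comparing $\theta$ with one nearby point.

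Avoiding a family of strips by taking an extremum of an auxiliary function is in the spirit of Bang's solution of the plank problem [2]. Our exponent $1-s$ plays a role like that of the weight parameter in [7, 14]. To my knowledge, this function and argument have not been used for the present problem.

Section 2 is the complete proof. Section 3 is a supplement. It shows that the same argument gives the more general Theorem 3.1 of [11], and that in this generality the logarithm is necessary.

## 2. Proof of Theorem 1

Let $s=1/(4\ln(1/\varepsilon))$, so that $0<s<1/4$ and $\varepsilon s=10\delta$. Define
$$F(x)=\sum_{j\ge1}\frac{\{n_jx-\delta\}}{n_j^{1-s}}.$$
The series converges uniformly and has period $1$. The fractional part is lower semicontinuous, since at each discontinuity it takes its least value $0$. So $F$ is lower semicontinuous and attains its minimum at some $\theta\in[0,1)$. We show that this $\theta$ works.

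Suppose that $\|n_k\theta\|<\delta$ for some $k$, and put $h=2\delta/n_k$. When $x$ moves from $\theta$ to $\theta+h$, each $\{n_jx-\delta\}$ increases by at most $\min(n_jh,1)$. For $j=k$, the argument moves from $n_k\theta-\delta$ to $n_k\theta+\delta$ and so crosses an integer. The change in that fractional part is therefore $n_kh-1$, which is $1$ less than the bound just given. Hence
$$0\le F(\theta+h)-F(\theta)\le\sum_j\frac{\min(n_jh,1)}{n_j^{1-s}}-\frac1{n_k^{1-s}}.$$
Multiplying by $h^{s-1}$ gives
$$(2\delta)^{s-1}\le\sum_{n_jh\le1}(n_jh)^s+\sum_{n_jh>1}(n_jh)^{s-1}.\tag{1}$$

Put $q=1/(1+\varepsilon)$. Read each sum in (1) from its largest term, which is at most $1$. The two sums are dominated by geometric series with ratios $q^s$ and $q^{1-s}$. Bernoulli's inequality gives $1-q^a\ge a(1-q)$ for $0<a<1$, so the right side of (1) is at most
$$\frac1{1-q^s}+\frac1{1-q^{1-s}}\le\frac{1+\varepsilon}{\varepsilon s(1-s)}<\frac5{3\varepsilon s}=\frac1{6\delta}.\tag{2}$$
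Thus $(2\delta)^s<1/3$. But $\ln(1/\varepsilon)<1/(2\varepsilon)$ gives $2\delta>\varepsilon^2/10>\varepsilon^4$, so $(2\delta)^s>\varepsilon^{4s}=1/e$. This is a contradiction. Hence $\|n_k\theta\|\ge\delta$ for every $k$, and in particular $\theta\ne0$.

The colouring is Katznelson's [4]. Let $K=\lceil1/\delta\rceil$ and give $a\in\mathbb Z$ the colour $\lfloor K\{a\theta\}\rfloor$. If $a$ and $b$ have the same colour, then $\|(a-b)\theta\|<1/K\le\delta$, so $|a-b|\notin S$. ∎

## 3. Supplement: sequences with $n_{j+M}>2n_j$

Peres and Schlag also treat increasing sequences of positive integers with $n_{j+M}>2n_j$ for all $j$. Define
$$\Delta(M)=\inf_S\ \sup_\theta\ \inf_j\|n_j\theta\|,$$
where $S$ ranges over these sequences. Their Theorem 3.1 states that $\Delta(M)\ge1/(240M\log_2M)$ for $M\ge4$. Rosenfeld and Shen [14] replace $240$ by $64$, and by $3e+o(1)$ as $M\to\infty$. Rochev [13] obtains $2e+o(1)$.

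### The same proof applies

The derivation of (1) is valid for any $0<s<1$ and $0<\delta<1/2$. Split $S$, according to $j$ modulo $M$, into $M$ subsequences with ratios greater than $2$, and sum the geometric series for each. This shows that every minimum point of $F$ satisfies $\inf_j\|n_j\theta\|\ge\delta$, provided that
$$(2\delta)^{s-1}>B:=M\left(\frac1{1-2^{-s}}+\frac1{1-2^{s-1}}\right).\tag{3}$$

Bernoulli's inequality gives $B\le2M/(s(1-s))$, which is the second expression in (2) with $\varepsilon=1/(2M-1)$. For $M\ge4$, the parameters of Section 2 therefore give
$$\Delta(M)\ge\frac1{40(2M-1)\ln(2M-1)}>\frac1{120M\ln M},$$
where we used $2M\le M^{3/2}$. This contains Theorem 3.1 of [11].

For large $M$, take instead $s=1/\ln M$. Then $B=(1+o(1))M\log_2M$, and (3) becomes $2\delta<B^{-1/(1-s)}=(1+o(1))/(eB)$. This recovers Rochev's asymptotic constant:
$$\Delta(M)\ge\frac{1-o(1)}{2e\,M\log_2M}.\tag{4}$$

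### In this generality the logarithm is necessary

**Proposition 2.** *As $M\to\infty$, we have $\Delta(M)\le(1+o(1))/(M\log_2M)$.*

The proof uses a theorem of Mykkeltveit [10]: some set of
$$Z_\ell=\frac1\ell\sum_{d\mid\ell}\varphi(d)2^{\ell/d}=(1+o(1))\frac{2^\ell}{\ell}$$
vertices meets every directed cycle of the de Bruijn graph on binary words of length $\ell$. A walk with $2^\ell+1$ vertices contains a cycle. So in every infinite binary sequence, one of these $Z_\ell$ words begins at one of the first $2^\ell+1$ positions.

*Proof.* Let $\ell$ be largest with $Z_\ell\le M$. Then $\ell\sim\log_2M$ and $M<Z_{\ell+1}$, so $2^{\ell+1}\ge(1-o(1))M\log_2M$. It suffices to show that $\Delta(M)\le2^{-\ell-1}+\eta$ for every $\eta>0$.

Let $\gamma_1,\dots,\gamma_M$ list the midpoints of the dyadic intervals of length $2^{-\ell}$ coded by Mykkeltveit's words, with repetitions if necessary. Considering the binary expansion of $\{y\}$ shows that every real $y$ satisfies
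$$\|2^ty-\gamma_i\|\le2^{-\ell-1}\quad\text{for some }0\le t\le2^\ell\text{ and some }i.\tag{5}$$

For a tuple $m=(m_1,\dots,m_M)$ of positive integers and an integer $X>\max_i m_i$, put
$$U_m=\{\theta:\ \|m_i\theta-\gamma_i\|<\eta\text{ for all }i\},$$
$$A(m,X)=\{2^tX-m_i:\ 0\le t\le2^\ell,\ 1\le i\le M\}.$$
If $\theta\in U_m$, then (5) with $y=X\theta$ gives some $n\in A(m,X)$ with $\|n\theta\|<2^{-\ell-1}+\eta$. This holds for every choice of $X$.

If $\theta$ is irrational, or rational with reduced denominator greater than $1/\eta$, then its positive multiples come within distance less than $\eta$ of every point modulo $1$. So $\theta$ lies in some $U_m$. Every other $\theta$ lies in $V=\{\theta:\|N\theta\|<\eta\}$, where $N=\lceil1/\eta\rceil!$. These sets are open, so finitely many of them, say $V,U_{m^{(1)}},\dots,U_{m^{(r)}}$, cover $\mathbb R/\mathbb Z$.

Let $S$ consist of $N$ followed by the blocks $A(m^{(1)},X_1),\dots,A(m^{(r)},X_r)$, listed in increasing order. Choose $X_1,\dots,X_r$ successively so that each block begins above twice the preceding term. After the last block, continue $S$ by repeated tripling. Then every $\theta$ satisfies $\inf_j\|n_j\theta\|<2^{-\ell-1}+\eta$.

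Since $2^{t+1}X-m_i>2(2^tX-m_i)$, the sequence $S$ is a union of $M$ sequences whose consecutive ratios exceed $2$. Among any $M+1$ consecutive terms of $S$, two lie in the same one of these sequences. Hence $n_{j+M}>2n_j$, as required. ∎

By (4) and Proposition 2, $\Delta(M)$ has order exactly $1/(M\log M)$. The sequences just constructed have at most $M$ terms in each interval $(2^j,2^{j+1}]$. The logarithm is therefore also necessary in the formulation of Rosenfeld and Shen, who mention its removal as an open question. I have not seen Proposition 2 in the literature. It does not decide whether the logarithm is needed under the stronger hypothesis $n_{j+1}\ge(1+\varepsilon)n_j$ of Theorem 1.
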